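\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{Quantum Communication Beyond Matrix Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice knows a $d$-dimensional mixed state $\rho$, Bob knows an observable $A$ of norm at most $1$, and after one message Bob must estimate $\Tr(\rho A)$ within $\e$. We determine the number of qubits required for every dimension and precision, with or without entanglement. It is $\Theta(\e^{-2}\log(2+d\e))$ for $\e\ge 1/d$, and $\Theta(d^2\log(2+1/(d\e)))$ for $\e\le 1/d$.

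At $\e=1/\sqrt d$ this is $\Theta(d\log d)$, whereas classical distributions and pure states need only $O(d)$. Thus the histogram compression used by Hopkins, Raghavendra and Shetty to prove Spencer's theorem has no analogue for mixed states. We also show that the Frobenius bound $n^{1/4}$ in their Matrix Spencer theorem is exactly where such compression stops being possible. The lower bound comes from a code which stores a stack of unitaries at the price of one qubit each. The same code gives the optimal mistake bound for online learning of quantum states at high precision.

Finally, we give a classical protocol with $O(\sqrt d/\e^{3/2})$ bits for $\e\ge1/d$, and prove it optimal among protocols whose output is linear in $A$.
\end{abstract}

\section{Introduction}

How much must be said about a quantum state for someone else to estimate an expectation value? Let us start with the classical version of the question. Alice holds a distribution $p$ on $[d]$, Bob holds $a\in[-1,1]^d$, and Bob wants $\ip{p,a}$ within $\e$. It is enough for Alice to send $k=O(1/\e^2)$ samples, which takes $k\log d$ bits. Their order is irrelevant, so she can send their histogram instead. When $\e=1/\sqrt d$, the cost drops from $O(d\log d)$ to $O(d)$.

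Hopkins, Raghavendra and Shetty \cite{HRS} discovered that this saving proves Spencer's theorem \cite{Spe}. If $n$ vectors in $[-1,1]^n$ had no partial coloring of discrepancy $O(\sqrt n)$, convex duality would produce a random access code for $n$ bits with margin $\gg1/\sqrt n$. The histogram would then convey the $n$ bits in far fewer than $n$ bits.

\paragraph{Mixed states.}
For matrices, the same duality produces a quantum code, and the communication problem becomes the following.

\begin{definition}[Expectation problem]
Alice is given a density matrix $\rho$ on $\C^d$, and Bob a Hermitian matrix $A$ with $\|A\|\le1$. Alice sends one message. On every input, Bob must output $\Tr(\rho A)$ within $\e$ with probability at least $9/10$. We write $Q(d,\e)$ for the least number of qubits when the players share nothing, and $Q^*(d,\e)$ when they share unlimited entanglement.
\end{definition}

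For pure states the symmetric subspace plays the role of the histogram. By reducing to pure states, \cite{HRS} proved the Matrix Spencer bound for matrices of Frobenius norm at most $n^{1/4}$. They identified the lack of a histogram for mixed states as the obstacle to going further.

Matrix Spencer has since been proved by other methods.

\begin{theorem}[\cite{AS}; see also \cite{Kat,Ban}]\label{thm:ms}
For real symmetric $A_1,\dots,A_n\in\R^{n\times n}$ with $\|A_i\|\le1$, there is $x\in\{\pm1\}^n$ with $\|\sum_i x_iA_i\|\le O(\sqrt n)$.
\end{theorem}

This theorem says that $d$-dimensional mixed states hold only $O(d)$ randomly accessible bits at margin $1/\sqrt d$, just as distributions do. One might therefore expect a quantum histogram of size $O(d)$ to exist and to explain the theorem. We show that none exists.

\subsection{Results}

Throughout, put
\[
\Lambda(d,\e)=\begin{cases}\e^{-2}\log(2+d\e)&\text{if }\e\ge 1/d,\\ d^2\log\big(2+\frac1{d\e}\big)&\text{if }\e\le 1/d.\end{cases}
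\]

\begin{theorem}[Main theorem]\label{thm:main}
For all $d\ge4$ and $0<\e\le1/40$, both $Q(d,\e)$ and $Q^*(d,\e)$ are $\Theta(\Lambda(d,\e))$.
\end{theorem}

The upper bound is the simplest protocol available: purify $\rho$ and send copies in the symmetric subspace. The content is the lower bound. At $\e=1/\sqrt d$ it is $\Omega(d\log d)$, so sending $O(d)$ uncompressed copies of $\rho$ is optimal. Ordinary random access codes cannot prove this, because of Theorem~\ref{thm:ms}. We use codes in which Bob knows the earlier bits, a notion due to Nayak \cite{Nay}.

\begin{definition}[Serial code]
A \emph{serial code} of length $n$, dimension $d$ and margin $\gamma$ consists of density matrices $\rho_x$ on $\C^d$, for $x\in\{\pm1\}^n$, and Hermitian matrices $A_i(x_{<i})$ of norm at most $1$, such that
\[
x_i\Tr\big(\rho_xA_i(x_{<i})\big)\ge\gamma\qquad\text{for all }x\text{ and }i.
\]
It has \emph{$t$ rounds} if $[n]$ splits into $t$ consecutive blocks so that each $A_i$ depends only on the blocks before that of $i$. Let $S(d,\gamma)$ be the greatest length of a serial code of dimension $d$ and margin $\gamma$.
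\end{definition}

A code with one round is an ordinary quantum random access code.

\begin{theorem}\label{thm:serial}
For all $d\ge4$ and $0<\gamma\le1/20$, we have $S(d,\gamma)=\Theta(\Lambda(d,\gamma))$.
\end{theorem}

For classical and pure-state codes with margin $\gamma\gg1/\sqrt n$, the bound in \cite{HRS} is $\log d\ge\log(1/\gamma^2)+\Omega(\gamma^2n)$, and its proof applies equally to serial codes. The same bound was conjectured there for mixed states. By Theorem~\ref{thm:serial}, the serial version of that conjecture is false: $\log(1/\gamma^2)$ must be replaced by $\log(1/\gamma)$. Any proof of the non-serial conjecture must use that Bob's observables are fixed in advance. We can say what each round of adaptivity is worth.

\begin{corollary}\label{cor:rounds}
For $1/d\le\gamma\le\min(1/\sqrt d,1/20)$ and $t\ge1$, the greatest length of a serial code of dimension $d$ and margin $\gamma$ with at most $t$ rounds is
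\[
\Theta\big(\gamma^{-2}\min(t,\log(2+d\gamma))\big).
\]
\end{corollary}

The dimension can also be replaced by the Frobenius norm.

\begin{theorem}\label{thm:frob}
Let $\e\le1/40$ and $F^2\ge1/\e$. Suppose the dimension is unrestricted, Bob's observable also satisfies $\|A\|_F\le F$, and the players share randomness or entanglement. Then the expectation problem requires $\Theta(\e^{-2}\log(2+F^2\e))$ qubits.
\end{theorem}

At $\e=1/\sqrt n$ the cost is $O(n)$ if and only if $F=O(n^{1/4})$. So the hypothesis in \cite{HRS} marks the exact limit of compression.

Serial codes also govern online learning \cite{ACHKN}. Here a state $\rho$ is unknown. At each step an adversary presents an observable $A$ with $\|A\|\le1$, and the learner guesses $\Tr(\rho A)$ and is then told its exact value. A \emph{mistake} is an error of more than $\e$.

\begin{corollary}\label{cor:online}
For $1/d\le\e\le1/40$, the optimal worst-case number of mistakes of a deterministic learner is $\Theta(\e^{-2}\log(2+d\e))$.
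\end{corollary}

Hence the bound $O(\e^{-2}\log d)$ of \cite{ACHKN} is optimal all the way down to $\e=d^{-1+\Omega(1)}$. Diagonal states can witness this only down to $\e=d^{-1/2+\Omega(1)}$.

Our last result concerns classical messages. A \emph{linear sketch} of length $q$ is a protocol with shared randomness and a $q$-bit message. From the message and the shared randomness Bob computes a Hermitian matrix $M$, independently of $A$, and he outputs $\Tr(MA)$.

\begin{theorem}\label{thm:classical}
There is a constant $\e_0>0$ such that for $1/d\le\e\le\e_0$, the shortest linear sketch for the expectation problem has length $\Theta(\sqrt d/\e^{3/2})$.
\end{theorem}

For pure states $O(\e^{-2}+\sqrt d/\e)$ bits suffice. The two obvious reductions to that case give $O(\sqrt d/\e^2)$, by sampling eigenvectors, and $O(d/\e)$, by purifying. The upper bound in Theorem~\ref{thm:classical} improves on both.

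\paragraph{What we do not prove.}
We give no new discrepancy bound. Our results settle the communication problem behind the method of \cite{HRS}. The classical lower bound covers only linear sketches, and we do not know whether a nonlinear decoder can beat $\sqrt d/\e^{3/2}$.

\subsection{Techniques}

The bounds for $\e\ge1/d$ have a common explanation. At precision $\e$, a mixed state in dimension $d$ costs as much as a pure state in dimension $d/\e$.

\paragraph{A stack of unitaries.}
Take a maximally mixed register of dimension about $r$ and one qubit in the state $|+\rangle$, and apply a controlled unitary $U$. This is the one-clean-qubit circuit of Knill and Laflamme \cite{KL}. The resulting state gives access to the normalized trace of $B^\dagger U$ for any $B$, and so holds about $r^2$ bits at margin about $1/r$.

The key point is that the register, viewed alone, is still maximally mixed. It can be used again with a fresh qubit and a fresh unitary. The unitary applied last is readable no matter what lies under it. Once Bob knows that unitary, he can invert it and read the next one. With $r\approx1/\e$, dimension $d$ leaves room for $\log(d\e)$ layers of $1/\e^2$ bits each.

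\paragraph{Rank $1/\e$ is enough.}
Conversely, Alice can keep the top $r$ eigenvectors of $\rho$ and replace the others by $r$ random superpositions of them. This changes each expectation value by about $1/r$, rather than the $1/\sqrt r$ of ordinary sampling. She then has a pure state in dimension $O(d/\e)$, which she can sketch.

\paragraph{Linear sketches.}
Suppose $\rho=P/r$ for a random projection $P$ of rank $r\approx1/\e$. Testing against random observables on the whole space shows that $M$ has small Frobenius norm. Testing against random observables on the range of $P$ shows that $M$ is nearly scalar there. A fixed $M$ can satisfy both conditions for only an $\exp(-\Omega(\sqrt d\,r^{3/2}))$ fraction of all $P$.

\subsection{Related Work}

\paragraph{Matrix discrepancy.}
After \cite{HRS}, Bansal, Jiang and Meka \cite{BJM} proved Matrix Spencer for rank up to $n/\operatorname{polylog}n$. Akbas and Sra \cite{AS} proved Theorem~\ref{thm:ms}, Kathuria \cite{Kat} obtained the optimal rectangular bound, and Bansal \cite{Ban} presented a short proof. We use Theorem~\ref{thm:ms} only for the upper bound in Corollary~\ref{cor:rounds}.

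\paragraph{Codes and online learning.}
Lower bounds for quantum random access codes and serial codes are due to \cite{ANTV,Nay}. That $d$-dimensional mixed states can hold about $d^2$ bits with some positive margin is known \cite{INRY}. Aaronson, Chen, Hazan, Kale and Nayak \cite{ACHKN} connected serial codes to online learning. Up to a factor $2$ in $\gamma$, our $S(d,\gamma)$ is the sequential fat-shattering dimension studied there. Regret bounds for structured observables appear in \cite{BL}.

\paragraph{Communicating expectation values.}
Classical descriptions of pure states were studied by Raz \cite{Raz} and by Gosset and Smolin \cite{GS}, and with relative error by Sankar \cite{San}. Gopalan, Meka, Raghavendra, Singhal and Wigderson \cite{GMRSW} study distributed estimation for classical distributions. Compression of many copies of a state is treated in \cite{YCH,HMWY}, where the goal is to recover the copies themselves.

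Our upper bounds reuse known ideas. Purification followed by sketching and the symmetric subspace is from \cite{HRS}. Estimating a quadratic form from two independent sketches follows \cite{GS}. Treating the top of the spectrum exactly and the rest randomly is the idea of the Hutch++ trace estimator \cite{MMMW}.

\section{Preliminaries}

We write $\|\cdot\|$ for the operator or Euclidean norm and $\|\cdot\|_F$ for the Frobenius norm. Logarithms are base $2$, and all implied constants are absolute. Changing $\e$ by a constant factor changes $\Lambda(d,\e)$ by at most a constant factor. A code in dimension $d$ is also a code in every larger dimension.

For a unit vector $\phi\in\C^D$, the vector $\phi^{\otimes k}$ lies in the symmetric subspace. This subspace does not depend on $\phi$ and has dimension $\binom{D+k-1}{k}$. Therefore $k$ copies of $\phi$ can be sent using
\begin{equation}\label{eq:sym}
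O\Big(\min\big\{k\log(2+D/k),\ D\log(2+k/D)\big\}\Big)
\end{equation}
qubits. Measuring a Hermitian $H$ on $\phi$ gives an outcome with mean $\ip{\phi,H\phi}$ and second moment $\|H\phi\|^2$.

\begin{fact}[Sauer--Shelah]\label{fact:ss}
If $\mathcal G\subseteq\{\pm1\}^N$ and $|\mathcal G|>2^{N-1}$, then there is a set of $\lceil N/2\rceil$ coordinates on which $\mathcal G$ takes every sign pattern.
\end{fact}

\begin{fact}[see \cite{Ver}]\label{fact:gauss}
Let $G$ be a $d\times r$ matrix of independent standard real Gaussians, with $r\le d$. Then $\E\|G\|\le\sqrt d+\sqrt r$, and its least singular value satisfies $\Pr(s_{\min}(G)\le\sqrt d-\sqrt r-t)\le e^{-t^2/2}$. The column space of $G$ is uniformly distributed and independent of the singular values.
\end{fact}

\section{Proof of Main Theorem}

We first collect the tools. The two code constructions are proved in Section~\ref{sec:stack}.

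\begin{lemma}[Stack code]\label{lem:stack}
For all integers $r,L\ge1$ there is a serial code with $L$ rounds, dimension $2^{L+1}r$ and length $L\lceil r^2/2\rceil$ such that
\[
\Tr\big(\rho_xA_i(x_{<i})\big)=\frac{x_i}{20r}\qquad\text{for all }x\text{ and }i.
\]
\end{lemma}

\begin{lemma}[Digit code]\label{lem:digit}
For all integers $r,L\ge1$ there is a serial code of dimension $4r$, length $L\lceil r^2/2\rceil$ and margin $4^{-L}/(60r)$.
\end{lemma}

The next lemma is Nayak's bound \cite{Nay}, with entanglement allowed.

\begin{lemma}\label{lem:nayak}
Suppose a $q$-qubit entanglement-assisted protocol solves the expectation problem with precision $\e$ on the states and observables of a serial code of length $n$ and margin $2\e$. Then $q\ge n/4$.
\end{lemma}

\begin{proof}
Let $X$ be uniform in $\{\pm1\}^n$, and run Alice's side on $\rho_X$. Let $M$ be her message and $E$ Bob's share of the entanglement. Since $E$ is independent of $X$,
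\[
I(X;ME)=I(X;M\mid E)\le2q.
\]
Given $X_{<i}$, Bob can run his side on $A_i(X_{<i})$. The sign of his output is $X_i$ with probability at least $9/10$. By data processing and Fano's inequality, $I(X_i;ME\mid X_{<i})\ge1-H(1/10)>1/2$, where $H$ is the binary entropy. Summing over $i$ gives $2q\ge n/2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:serial}]
Let $d\ge4$ and $\gamma=2\e\le1/20$. Both theorems follow from the chain
\[
\Omega(\Lambda(d,\gamma))\le S(d,\gamma)\le4Q^*(d,\e)\le4Q(d,\e)\le O(\Lambda(d,\e)).
\]
The second inequality is Lemma~\ref{lem:nayak}, and the third is immediate.

For the last inequality, Alice sends $k=\lceil10/\e^2\rceil$ copies of a purification of $\rho$ in $\C^d\otimes\C^d$. Bob measures $A\otimes I$ on each copy and averages. Chebyshev's inequality gives correctness, and \eqref{eq:sym} with $D=d^2$ gives the cost.

For the first inequality we distinguish three ranges of $\gamma$.

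\emph{Case 1: $\gamma\ge1/d$.} Apply Lemma~\ref{lem:stack} with
\begin{equation}\label{eq:params}
r=\Big\lfloor\frac1{20\gamma}\Big\rfloor\ge\frac1{40\gamma},\qquad L=\Big\lfloor\log\frac d{2r}\Big\rfloor\ge\lfloor\log(10d\gamma)\rfloor.
\end{equation}
The dimension is at most $d$, the margin is at least $\gamma$, and the length is $\Omega(\gamma^{-2}\log(2+d\gamma))$.

\emph{Case 2: $1/(60d)<\gamma<1/d$.} Here $\Lambda(d,\gamma)=\Theta(d^2)$. Apply Lemma~\ref{lem:stack} with $L=1$ and $r=\max(1,\lfloor d/20\rfloor)$. The dimension is $4r\le d$, the margin is at least $\min(1/20,1/d)\ge\gamma$, and the length is $\Omega(d^2)$.

\emph{Case 3: $\gamma\le1/(60d)$.} Apply Lemma~\ref{lem:digit} with $r=\lfloor d/4\rfloor$ and
\[
L=\Big\lfloor\log_4\frac1{60r\gamma}\Big\rfloor\ge\Big\lfloor\log_4\frac1{15d\gamma}\Big\rfloor\ge1.
\]
The margin is at least $\gamma$, and the length is $\Omega(d^2\log(2+1/(d\gamma)))$.
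\end{proof}

\subsection{Rounds and Online Learning}

\begin{proof}[Proof of Corollary~\ref{cor:rounds}]
For the lower bound, use \eqref{eq:params} with $L$ replaced by $\min(t,L)$.

For the upper bound, Theorem~\ref{thm:serial} already gives $O(\gamma^{-2}\log(2+d\gamma))$. It remains to show that each block has length $m=O(\gamma^{-2})$. Fix all bits outside the block. This fixes the block's observables $A_1,\dots,A_m$. For each $y\in\{\pm1\}^m$, the corresponding state shows that
\[
\Big\|\sum_iy_iA_i\Big\|\ge\gamma m.
\]
If $m\le2d$, we are done because $d\le\gamma^{-2}$. Otherwise, regard the $A_i$ as real symmetric $2d\times2d$ matrices and pad them with zeros to size $m$. Theorem~\ref{thm:ms} gives $\gamma m\le O(\sqrt m)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:online}]
For the lower bound, take the stack code with parameters \eqref{eq:params} and $\gamma=2\e$. At step $i$ the adversary presents $A_i(x_{<i})$, chooses $x_i$ opposite to the sign of the guess, and announces $x_i/(20r)$. Every step is a mistake, and every announcement is exactly correct for the final state $\rho_x$.

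For the upper bound we use Littlestone's strategy \cite{Lit}. For a nonempty set $\mathcal V$ of states, let $s(\mathcal V)$ be the greatest length of a serial code of margin $\e/4$ whose states all lie in $\mathcal V$. Let $\mathcal V$ be the set of states consistent with the answers so far, and let $A$ be the new observable. Put $\mathcal V_v=\{\rho\in\mathcal V:\Tr(\rho A)=v\}$, and call $v$ \emph{full} if $\mathcal V_v$ is nonempty and $s(\mathcal V_v)=s(\mathcal V)$.

Two full values $v>v'$ must satisfy $v-v'<\e$. Otherwise we could join their codes under the first observable $\frac12(A-\frac{v+v'}2I)$, which has norm at most $1$, and obtain a longer code in $\mathcal V$.

The learner guesses a full value if there is one. After a mistake the true value is not full, so $s(\mathcal V)$ decreases. There are thus at most $S(d,\e/4)$ mistakes, and Theorem~\ref{thm:serial} applies.
\end{proof}

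\section{Stacking Unitaries}\label{sec:stack}

We begin with one layer. Fix $r\ge1$ and put $m=\lceil r^2/2\rceil$.

\begin{lemma}\label{lem:layer}
There are matrices $B_1,\dots,B_m$ on $\C^{2r}$ with $\|B_j\|\le1$, and a unitary $U_z$ on $\C^{2r}$ for every $z\in\{\pm1\}^m$, such that $\Tr(B_j^\dagger U_z)=z_j/10$ for all $j$ and $z$.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_{r^2}$ be the clock-and-shift unitaries on $\C^r$. They satisfy $\Tr(W_j^\dagger W_l)=r\delta_{jl}$. For $y\in\{\pm1\}^{r^2}$, put $M_y=\sum_jy_jW_j$.

For unit vectors $u,v$, Parseval's identity gives $\sum_j|\ip{u,W_jv}|^2=r$. So for uniformly random $y$, Hoeffding's inequality gives
\[
\Pr\big(\re\ip{u,M_yv}>5r\big)\le e^{-25r/2}.
\]
The unit sphere of $\C^r$ has a $1/4$-net with at most $9^{2r}$ points, and $\|M_y\|$ is at most twice the maximum of $\re\ip{u,M_yv}$ over pairs from the net. Since $9^{4r}e^{-25r/2}<1/2$, more than half of all $y$ satisfy $\|M_y\|\le10r$.

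By Fact~\ref{fact:ss}, these $y$ take every pattern on some $m$ coordinates, which we relabel as $1,\dots,m$. Given $z\in\{\pm1\}^m$, choose such a $y$ extending $z$. Then $T=M_y/(10r)$ is a contraction, and we set
\[
U_z=\begin{pmatrix}T&(I-TT^\dagger)^{1/2}\\(I-T^\dagger T)^{1/2}&-T^\dagger\end{pmatrix},\qquad B_j=\begin{pmatrix}W_j&0\\0&0\end{pmatrix}.
\]
The matrix $U_z$ is the standard unitary dilation of $T$, and $\Tr(B_j^\dagger U_z)=\Tr(W_j^\dagger T)=z_j/10$.
\end{proof}

On $\C^2\otimes\C^{2r}$, define
\[
V_z=\kb00\otimes I+\kb11\otimes U_z,\qquad O_j=\kb10\otimes B_j+\kb01\otimes B_j^\dagger,
\]
and
\[
\sigma_z=V_z\Big(\kb++\otimes\frac I{2r}\Big)V_z^\dagger=\frac1{4r}\begin{pmatrix}I&U_z^\dagger\\U_z&I\end{pmatrix}.
\]
Then $O_j$ is Hermitian and traceless, and $\|O_j\|\le1$. The state $\sigma_z$ has two properties:
\begin{equation}\label{eq:layer}
\Tr(\sigma_zO_j)=\frac{\re\Tr(B_j^\dagger U_z)}{2r}=\frac{z_j}{20r},\qquad\Tr_{\C^2}\sigma_z=\frac I{2r}.
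\end{equation}
The first lets us read a layer, and the second lets us build another on top of it.

\begin{proof}[Proof of Lemma~\ref{lem:stack}]
Write $x=(z_1,\dots,z_L)$ with $z_\ell\in\{\pm1\}^m$. The space consists of qubits $C_1,\dots,C_L$ and a register $R=\C^{2r}$. Let $V_\ell$ denote $V_{z_\ell}$ acting on $C_\ell R$. Define states $\tau_\ell$ on $C_\ell\cdots C_LR$ by
\[
\tau_{L+1}=\frac I{2r},\qquad\tau_\ell=V_\ell\big(\kb++_{C_\ell}\otimes\tau_{\ell+1}\big)V_\ell^\dagger,
\]
and let $\rho_x=\tau_1$.

Suppose the marginal of $\tau_{\ell+1}$ on $R$ is $I/(2r)$. Since $V_\ell$ acts only on $C_\ell R$, the marginal of $\tau_\ell$ on $C_\ell R$ is then $\sigma_{z_\ell}$. By \eqref{eq:layer}, its marginal on $R$ is again $I/(2r)$. By downward induction, $\tau_\ell$ has marginal $\sigma_{z_\ell}$ on $C_\ell R$ for every $\ell$.

Put $V_{<\ell}=V_1\cdots V_{\ell-1}$. For the $j$th bit of block $\ell$, use the observable
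\[
A_{\ell,j}=V_{<\ell}\,(O_j)_{C_\ell R}\,V_{<\ell}^\dagger.
\]
It has norm at most $1$ and depends only on $z_1,\dots,z_{\ell-1}$. Since
\[
V_{<\ell}^\dagger\rho_xV_{<\ell}=\kb++^{\otimes(\ell-1)}\otimes\tau_\ell,
\]
we get $\Tr(\rho_xA_{\ell,j})=\Tr(\sigma_{z_\ell}O_j)=z_{\ell,j}/(20r)$.
\end{proof}

When $\e<1/d$ there is no room for more qubits, and we store the layers as digits instead.

\begin{proof}[Proof of Lemma~\ref{lem:digit}]
For $x=(z_1,\dots,z_L)$, let
\[
\rho_x=\sum_{\ell=1}^L4^{-\ell}\sigma_{z_\ell}+\Big(1-\sum_{\ell=1}^L4^{-\ell}\Big)\frac I{4r},\qquad
A_{\ell,j}=\frac12\Big(O_j-\sum_{k<\ell}\frac{4^{-k}z_{k,j}}{20r}\,I\Big).
\]
Then $\|A_{\ell,j}\|\le1$, and \eqref{eq:layer} gives
\[
z_{\ell,j}\Tr(\rho_xA_{\ell,j})\ge\frac1{40r}\Big(4^{-\ell}-\sum_{k>\ell}4^{-k}\Big)\ge\frac{4^{-\ell}}{60r}.\qedhere
\]
\end{proof}

\section{Sketching}

This section proves Theorem~\ref{thm:frob} and the upper bound in Theorem~\ref{thm:classical}. Both protocols start by lowering the rank.

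\begin{lemma}\label{lem:rank}
For every state $\rho$ on $\C^d$ and integer $r\ge1$, there is a random unit vector $\psi\in\C^d\otimes\C^{2r}$ such that every Hermitian $A$ with $\|A\|\le1$ satisfies
\[
\E\big(\ip{\psi,(A\otimes I)\psi}-\Tr(\rho A)\big)^2\le\frac1{r^2}.
\]
\end{lemma}

\begin{proof}
Work in an eigenbasis of $\rho$. Write $\rho=\rho_1+\rho_2$, where $\rho_1$ keeps the $r$ largest eigenvalues. Then $\|\rho_2\|\le1/r$, and so $\|\rho_2\|_F^2\le1/r$.

Choose a $d\times r$ matrix $\Psi_1$ with $\Psi_1\Psi_1^\dagger=\rho_1$. Let $G$ be a $d\times r$ matrix of independent uniform complex numbers of modulus $1$. Let $\psi$ be the vectorization of
\[
\Psi=\big(\Psi_1,\ r^{-1/2}\rho_2^{1/2}G\big).
\]
Because $\rho_2$ is diagonal, $\|\Psi\|_F=1$ always. With $H=\rho_2^{1/2}A\rho_2^{1/2}$ and $g_1,\dots,g_r$ the columns of $G$,
\[
\ip{\psi,(A\otimes I)\psi}=\Tr(\rho_1A)+\frac1r\sum_{t=1}^r\ip{g_t,Hg_t}.
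\]
The terms of the sum are independent. Each has mean $\Tr H=\Tr(\rho_2A)$ and variance
\[
\sum_{a\ne b}|H_{ab}|^2\le\Tr(\rho_2A\rho_2A)\le\|\rho_2\|_F^2\le\frac1r.\qedhere
\]
\end{proof}

Take $r=\lceil20/\e\rceil$. The error in Lemma~\ref{lem:rank} then exceeds $\e/3$ with probability less than $0.03$. It remains to estimate $\ip{\psi,O\psi}$ for a unit vector $\psi$ known to Alice and the matrix $O=A\otimes I$ known to Bob. If $\|A\|_F\le F$, then
\[
\|O\|\le1,\qquad\|O\|_F^2\le\Phi:=2rF^2=O(F^2/\e).
\]

Using shared randomness, draw independent matrices $S,S'$ with $N$ rows, whose entries are independent standard complex Gaussians divided by $\sqrt N$. Put
\[
a=S\psi,\qquad b=S'\psi,\qquad u=S^\dagger a,\qquad u'=S'^\dagger b.
\]
A standard complex Gaussian vector $s$ satisfies $\E[ss^\dagger\psi\psi^\dagger ss^\dagger]=\psi\psi^\dagger+I$. Hence, given $\psi$, the vectors $u$ and $u'$ are independent with mean $\psi$ and covariance $I/N$.

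\begin{lemma}\label{lem:var}
If $u,u'$ are independent, with mean $\psi$ and covariance at most $(c/N)I$, then
\[
\E\big|\ip{u,Ou'}-\ip{\psi,O\psi}\big|^2\le\frac{2c}N+\frac{c^2\Phi}{N^2}.
\]
\end{lemma}

\begin{proof}
Write $u=\psi+\xi$ and $u'=\psi+\xi'$. The error is the sum of the uncorrelated terms $\ip{\xi,O\psi}$, $\ip{\psi,O\xi'}$ and $\ip{\xi,O\xi'}$. Their second moments are at most $c/N$, $c/N$ and $c^2\|O\|_F^2/N^2$.
\end{proof}

\subsection{Quantum Messages}

\begin{proof}[Proof of Theorem~\ref{thm:frob}]
For the lower bound, let $d=\lfloor F^2\rfloor\ge F^2/2$. Every $d\times d$ matrix of norm at most $1$ has Frobenius norm at most $F$, so Theorem~\ref{thm:main} applies. Since $\e\ge1/(2d)$, it gives $\Omega(\e^{-2}\log(2+F^2\e))$.

For the upper bound, let $k=\lceil C/\e^2\rceil$ for a large constant $C$, and let $N=k+\lceil\Phi\rceil$. By Markov's inequality, $\|a\|^2+\|b\|^2\le200$ with probability at least $0.99$. In that event Alice adds one coordinate $p$ to form a unit vector
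\[
\phi=(a,b,p)/\sqrt{200}\in\C^{2N+1},
\]
and sends $k$ copies of it. By \eqref{eq:sym} this takes $O(k\log(2+\Phi/k))=O(\e^{-2}\log(2+F^2\e))$ qubits.

Bob forms $K=SOS'^\dagger$ and measures
\[
H=\begin{pmatrix}0&K&0\\K^\dagger&0&0\\0&0&0\end{pmatrix}
\]
on each copy. He outputs $100$ times the average outcome. Given $\psi,S,S'$, the output has mean $\re\ip{a,Kb}=\re\ip{u,Ou'}$ and variance at most
\[
\frac{50}k\big(\|Kb\|^2+\|K^\dagger a\|^2\big).
\]
Since $S$ is independent of $u'$ and $\E S^\dagger S=I$,
\[
\E\|Kb\|^2=\E\|Ou'\|^2\le1+\Phi/N\le2,
\]
and likewise for $K^\dagger a$. So the measurement error has mean square at most $200/k$ on the event above. By Lemma~\ref{lem:var}, the sketching error has mean square at most $3/k$. For large $C$, each exceeds $\e/3$ with probability at most $0.03$. The total failure probability is at most $0.1$.
\end{proof}

\subsection{Classical Messages}

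\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:classical}]
Let $N=\lceil C(\e^{-2}+\sqrt\Phi/\e)\rceil$ for a large constant $C$. Alice rounds the real and imaginary parts of each coordinate of $\sqrt N(a,b)$ to a neighboring integer, independently and without bias. Call the result $\sqrt N(\hat a,\hat b)$.

This integer vector has $4N$ coordinates and expected squared norm at most $3N$. With probability at least $0.99$ its squared norm is at most $300N$. There are only $2^{O(N)}$ such vectors, so Alice can send it in $O(N)$ bits.

Bob computes $\hat u=S^\dagger\hat a$ and $\hat u'=S'^\dagger\hat b$, and outputs $\re\ip{\hat u,O\hat u'}$. Given $S$, the error $\hat a-a$ is centered with covariance at most $I/(2N)$. Hence $\hat u$ has mean $\psi$ and covariance at most $3I/(2N)$, and so does the independent vector $\hat u'$. For large $C$, Lemma~\ref{lem:var} shows that the output is within $\e/3$ of $\ip{\psi,O\psi}$ with probability at least $0.97$.

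Reshape $\hat u,\hat u'$ into $d\times2r$ matrices $U,U'$. The output equals $\Tr(MA)$ for $M=\frac12(U'U^\dagger+UU'^\dagger)$, so this is a linear sketch. Its length is $O(\e^{-2}+F\e^{-3/2})$. For $F=\sqrt d$ and $\e\ge1/d$, this is $O(\sqrt d/\e^{3/2})$.
\end{proof}

\section{Lower Bound for Linear Sketches}

We use only real states and real observables. Replacing $M$ by its real part, we may assume that it is real symmetric. Let $K=2\cdot10^4$.

\begin{lemma}\label{lem:frobenius}
Fix a real state $\rho$ and a real orthogonal projection $\Pi$ of rank $m$. The matrix $M$ produced on input $\rho$ by a linear sketch of precision $\e$ satisfies
\[
\Pr\big(\|\Pi(M-\rho)\Pi\|_F\le K\e\sqrt m\big)\ge0.88.
\]
\end{lemma}

\begin{proof}
Let $G$ be the symmetric part of a standard Gaussian matrix on the range of $\Pi$, independent of the protocol. By Fact~\ref{fact:gauss} and Markov's inequality, $\|G\|\le200\sqrt m$ with probability at least $0.99$. Applying the protocol's guarantee to $A=G/(200\sqrt m)$ gives
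\[
\Pr\big(|\Tr((M-\rho)G)|\le200\e\sqrt m\big)\ge0.89.
\]
Given $M$, the trace is a centered Gaussian with standard deviation $\|\Pi(M-\rho)\Pi\|_F$. If this deviation exceeds $K\e\sqrt m$, the displayed event has conditional probability less than $0.01$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:classical}]
Take $\e_0=1/(400K)$ and $r=\lfloor1/(100K\e)\rfloor\ge4$. Since $\e\ge1/d$, we have $r\le d/10^4$. Let $P$ be a uniformly random real projection of rank $r$, and let $\rho=P/r$.

Apply Lemma~\ref{lem:frobenius} with $\Pi=I$ and with $\Pi=P$, and use $\|\rho\|_F=1/\sqrt r\le\sqrt d/(100r)$. With probability at least $3/4$,
\begin{equation}\label{eq:good}
\|M\|_F\le\frac{\sqrt d}{50r}\qquad\text{and}\qquad\|P(M-\rho)P\|_F\le\frac1{100\sqrt r}.
\end{equation}
We show that a fixed $M$ satisfies \eqref{eq:good} for very few $P$.

Fix $M$ satisfying the first inequality. Obtain $N\succeq0$ from $M$ by setting to zero its negative eigenvalues and its $\lfloor r/4\rfloor$ largest eigenvalues. Then
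\[
\Tr N\le\sqrt d\,\|M\|_F\le\frac d{50r},\qquad\|N\|\le\frac{2\|M\|_F}{\sqrt r}\le\lambda:=\frac{\sqrt d}{25r^{3/2}}.
\]

Suppose $P$ satisfies the second inequality. Let $P'$ project onto the vectors in the range of $P$ that are orthogonal to the top $\lfloor r/4\rfloor$ eigenvectors of $M$. Then $P'$ has rank at least $3r/4$, and $P'MP'\preceq P'NP'$. Therefore
\[
\Tr(PN)\ge\Tr(P'N)\ge\Tr(P'M)\ge\frac34-\sqrt r\,\|P(M-\rho)P\|_F\ge0.7.
\]

To bound the probability of this, realize $P$ as the projection onto the column space of a $d\times r$ standard Gaussian matrix $G$. By Fact~\ref{fact:gauss}, the event $s_{\min}(G)\ge\sqrt d/2$ has probability at least $1/2$ and is independent of $P$. On that event $GG^\top\succeq(d/4)P$, so
\[
\Pr\big(\Tr(PN)\ge0.7\big)\le2\Pr\big(\Tr(G^\top NG)\ge d/6\big).
\]
Let $\nu_j$ be the eigenvalues of $N$. Using $(1-t)^{-1/2}\le e^t$ for $0\le t\le1/2$,
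\[
\E\exp\Big(\frac{\Tr(G^\top NG)}{4\lambda}\Big)=\prod_j\Big(1-\frac{\nu_j}{2\lambda}\Big)^{-r/2}\le\exp\Big(\frac{r\Tr N}{2\lambda}\Big)\le\exp\Big(\frac d{100\lambda}\Big).
\]
By Markov's inequality, a fixed $M$ satisfies \eqref{eq:good} with probability at most
\[
2\exp\Big(-\frac d{24\lambda}+\frac d{100\lambda}\Big)\le2\exp\Big(-\frac{25}{32}\sqrt d\,r^{3/2}\Big).
\]

For each value of the shared randomness, a sketch of length $q$ can produce at most $2^q$ matrices, and this list does not depend on $P$. A union bound gives
\[
\frac34\le2^{q+1}\exp\Big(-\frac{25}{32}\sqrt d\,r^{3/2}\Big).
\]
Hence $q\ge\sqrt d\,r^{3/2}-2=\Omega(\sqrt d/\e^{3/2})$.
\end{proof}

\end{document}
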